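\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the Koh--Melnikov--Ng theorem]{A short proof of the Koh--Melnikov--Ng theorem on computable topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koh, Melnikov and Ng proved that an abelian or locally compact Polish group with a computable topological presentation has a right-c.e.\ Polish presentation whose metric is left-invariant. We give a short, self-contained proof. A single recursion, based on the operation $xy^{-1}z$, produces both the metric and the dense sequence, and the points of the sequence are shown to be computable without reference to the metric. Small changes to the argument give right-c.e.\ Polish presentations for all computable topological Polish groups, and proper ones in the locally compact case.
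\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
An algorithm can be given a Polish group in two quite different ways. A \emph{computable topological presentation} provides only a numbered base of non-empty open sets, in which intersections and preimages under the group operations can be enumerated. A \emph{right-c.e.\ Polish presentation} also provides a complete metric and a dense sequence of points whose distances can be approximated from above.

For spaces without a group structure, the first notion is much weaker than the second \cite{MN}. Koh, Melnikov and Ng \cite{KMN} discovered that the gap closes for abelian groups and for locally compact groups. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Results}
The terms in the following statement are defined in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{KMN}}]\label{thm:main}
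Let $G$ be an abelian or locally compact Polish group. Then $G$ has a computable topological presentation if and only if it has a right-c.e.\ Polish presentation. The latter can be chosen effectively compatible with the former, and with a left-invariant metric or, if preferred, a right-invariant one.
\end{theorem}

Here is the idea. Starting from any basic set $C_0$, we compute a chain of basic sets with
\[
C_{n+1}C_{n+1}^{-1}C_{n+1}\subseteq C_n
\qquad\text{and}\qquad
C_{n+1}^{-1}C_{n+1}\subseteq B_n^{-1}B_n,
\]
where $B_n$ is the $n$-th basic set. The chain is used twice. First, the identity
\begin{equation}\label{eq:cube}
(C^{-1}C)^3=(CC^{-1}C)^{-1}(CC^{-1}C)
\end{equation}
shows that the sets $C_n^{-1}C_n$ are exactly what Birkhoff's construction of a metric requires. Second, the chain shrinks to a point of $C_0$, and one existential formula, \eqref{eq:point} below, lists the basic neighbourhoods of that point. Balls around such points are computable translates of balls around the identity, so little remains to be checked.

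The argument has two further consequences. If invariance of the metric is not required, then Theorem~\ref{thm:main} holds for \emph{every} Polish group (Corollary~\ref{cor:polish}). In the locally compact case the left-invariant metric can be made proper (Theorem~\ref{thm:proper}). Proper metrics were obtained in \cite[Corollary 5.5]{KMN} assuming effective local compactness, and the introduction of that paper asks whether the assumption is needed. For properness it is not; we use it only to obtain \emph{effective} properness.

\subsection{Relation to earlier work}
The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{KMN}. Its metrization step is also discussed by Brattka and Rauzy \cite[Section 10]{BR}. That proof builds neighbourhoods of the identity and special points by separate recursions, and learns only at the end that the points are computable. It therefore handles distances by searching for linked sequences of basic sets, and does so three times: for the metric, for the balls, and for distances between special points. It also needs diameter estimates and a separate density argument, and it obtains completeness from theorems of Klee \cite{Klee} and Struble \cite{Struble}. Our proof has one recursion and needs none of these searches or estimates. Density is immediate, and beyond elementary topology we quote only the Baire category theorem.

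Several ingredients are borrowed. From \cite{KMN} we take the use of difference sets of basic sets as a base at the identity, and the idea of obtaining points from nested basic sets, which is credited there to Grubba and Weihrauch \cite{GW}. The map $xy^{-1}z$ also appears in \cite[Lemma 4.2]{KMN}, where it serves to compare the two bases. Our relation $\prec$ is in the spirit of the strong inclusions of \cite{Spreen,MM}, and of the point-free proof that groups are regular (see \cite[Section 2.1]{Chen}). The metric and the bisection argument in Theorem~\ref{thm:bk} come from the classical proof of the Birkhoff--Kakutani theorem \cite{Birkhoff,Kakutani,Gao}. Lemma~\ref{lem:cauchy} and the two-sided metric in Corollary~\ref{cor:polish} are also classical; see \cite{Klee} and \cite[Chapter 2]{Gao}. What we add is the double use of one chain through \eqref{eq:cube}, and the metric-free formula \eqref{eq:point}.

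\section{Preliminaries}\label{sec:prelim}

Groups are Hausdorff and second countable, and $e$ is the identity. For subsets of a group, $UV$, $U^{-1}$ and $U^3=UUU$ refer to the group operations. Radii of balls are positive rationals.

\subsection{Computable topological groups}
We use the same notions as \cite{KMN}.

\begin{definition}
A \emph{computable topological space} is a space with a base $(B_i)_{i\in\omega}$ of non-empty open sets and a c.e.\ set $W$ such that
\[
B_i\cap B_j=\bigcup\{B_k:(i,j,k)\in W\}.
\]
A \emph{name} of an open set $U$ is a set $A\subseteq\omega$ with $U=\bigcup_{i\in A}B_i$, and $U$ is \emph{effectively open} if it has a c.e.\ name. A point $x$ is \emph{computable} if $\{i:x\in B_i\}$ is c.e. A map is \emph{effectively continuous} if the preimages of basic sets are uniformly effectively open. Finite products of spaces carry the base of \emph{boxes}, that is, of products of basic sets.

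A \emph{computable topological presentation} of a topological group is a base as above for which multiplication and inversion are effectively continuous. A group with such a base is a \emph{computable topological group}.
\end{definition}

Two numbered bases of a space are \emph{effectively compatible} if the members of each are uniformly effectively open with respect to the other. They then have the same effectively open sets, uniformly, and so the same effectively continuous operations.

The following routine facts will be used without further comment.

\begin{fact}\label{fact:basic}
In a computable topological group $G$, the following hold uniformly.
\begin{enumerate}
\item Effectively open subsets of finite Cartesian powers of $G$ are closed under c.e.\ unions, finite intersections, and preimages under maps given by group words.
\item If $U,V\subseteq G$ are effectively open and $x$ is computable, then $U^{-1}$, $UV$, $xV$ and $Vx$ are effectively open, and the conditions $U\neq\emptyset$ and $x\in U$ are c.e.
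\end{enumerate}
\end{fact}

\begin{proof}
For (1), use $W$ and compose the group operations. This also covers $U^{-1}$. Since basic sets are non-empty, $U\ne\emptyset$ holds iff a name of $U$ is non-empty. Also, $x\in U$ iff that name meets $\{i:x\in B_i\}$. Finally, list the boxes $B_i\times B_j$ in a name of $\{(u,g):u^{-1}g\in V\}$. The union of the $B_j$ for which $B_i\cap U\ne\emptyset$ is $UV$, and the union of those for which $x\in B_i$ is $xV$. The case of $Vx$ is symmetric.
\end{proof}

\subsection{Effectively metrized groups}\label{sub:metrized}

\begin{definition}
A \emph{right-c.e.\ Polish presentation} of a topological group consists of a complete compatible metric $d$ and a dense sequence $(x_i)_{i\in\omega}$ such that the relation $d(x_i,x_j)<r$ is c.e.\ in $i,j,r$, and the group operations are effectively continuous for the base of open balls $B_d(x_i,r)$.
\end{definition}

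These balls form a computable topological presentation. Indeed, the set $B_d(x_i,r)\cap B_d(x_j,s)$ is the union of the balls $B_d(x_k,t)$ with $d(x_i,x_k)<r-t$ and $d(x_j,x_k)<s-t$. This proves the easy direction of Theorem~\ref{thm:main}.

\subsection{Cauchy sequences}
A sequence $(g_n)$ is \emph{left Cauchy} if $g_m^{-1}g_n\to e$ as $m,n\to\infty$. These are exactly the Cauchy sequences of any compatible left-invariant metric. The hypothesis of Theorem~\ref{thm:main} enters only through the next lemma, which involves no computability.

\begin{lemma}\label{lem:cauchy}
A left Cauchy sequence $(g_n)$ in a Polish group $G$ converges if either
\begin{enumerate}
\item $G$ is locally compact, or
\item $(g_n^{-1})$ is also left Cauchy, which is automatic when $G$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_n=\{g_k:k\ge n\}$.

(1) If $K$ is a compact neighbourhood of $e$, then $T_m\subseteq g_mK$ for some $m$. So a subsequence $(g_{n_k})$ converges, and hence so does $g_k=g_{n_k}(g_{n_k}^{-1}g_k)$.

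(2) Measure diameters in a complete compatible metric. For $\varepsilon>0$, let $O_\varepsilon$ be the union of all open sets $A$ such that $\diam(AT_n)<\varepsilon$ for some $n$. We check that $O_\varepsilon$ is dense. Given an open set $U$ and $a\in U$, choose $m$ with $aT_mT_m^{-1}\subseteq U$. Then choose an open $P\ni ag_m$ and $n\ge m$ with $\diam(PT_n^{-1}T_n)<\varepsilon$. These choices use the Cauchy conditions on $(g_n^{-1})$ and $(g_n)$, respectively. Now $Pg_n^{-1}\subseteq O_\varepsilon$, so $ag_mg_n^{-1}\in U\cap O_\varepsilon$.

By the Baire category theorem there is $h\in\bigcap_{k\ge1}O_{1/k}$. Then $\diam(hT_n)\to0$, so $(hg_n)$ converges, and therefore $(g_n)$ does.
\end{proof}

\section{Chains and the effective Birkhoff--Kakutani theorem}\label{sec:bk}

From now on $G$ is a computable topological group with base $(B_n)_{n\in\omega}$. Put
\[
E_n=B_n^{-1}B_n .
\]
These sets are uniformly effectively open and contain $e$. By continuity of $x^{-1}y$ at $(e,e)$, they form a neighbourhood base at $e$.

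\subsection{Chains of basic sets}

\begin{lemma}\label{lem:chain}
There is a c.e.\ relation $\prec$ on $\omega$ such that, for every $j$,
\begin{equation}\label{eq:prec}
B_j=\bigcup_{n\prec j}B_n=\bigcup_{n\prec j}B_nE_n .
\end{equation}
Moreover, uniformly in $i$ one can compute indices of basic sets $C_0=B_i,C_1,C_2,\dots$, called the \emph{chain of $B_i$}, such that
\begin{equation}\label{eq:chain}
C_{n+1}C_{n+1}^{-1}C_{n+1}\subseteq C_n
\qquad\text{and}\qquad
C_{n+1}^{-1}C_{n+1}\subseteq E_n .
\end{equation}
\end{lemma}

\begin{proof}
Given an effectively open $R\subseteq G\times G\times G$, go through the boxes $X\times Y\times Z$ in its name and list a name of each $X\cap Y\cap Z$. Every basic set $B$ listed in this way satisfies $B\times B\times B\subseteq R$, and the union of the listed sets is $\{x:(x,x,x)\in R\}$.

Apply this to $R=\{(x,y,z):xy^{-1}z\in B_j\}$, and write $n\prec j$ if the index $n$ is listed. The listed sets satisfy $B_n\subseteq B_nE_n\subseteq B_j$, and they cover $B_j$ because $xx^{-1}x=x$. This gives \eqref{eq:prec}.

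Given $C_n$, apply it to $R=\{(x,y,z):xy^{-1}z\in C_n,\ y^{-1}z\in E_n\}$. The listed sets cover the non-empty set $C_n$. Let $C_{n+1}$ be the first of them.
\end{proof}

\subsection{The metric}
A \emph{scale} is a sequence $(V_n)_{n\in\mathbb Z}$ of uniformly effectively open symmetric neighbourhoods of $e$, with union $G$, such that $V_{n+1}^3\subseteq V_n$ for all $n$ and $V_{n+1}\subseteq E_n$ for $n\ge0$. By \eqref{eq:cube} and \eqref{eq:chain}, any one chain gives a scale:
\[
V_n=C_n^{-1}C_n\quad(n>0),\qquad V_n=G\quad(n\le0).
\]
Negative indices will matter only in Section~\ref{sec:proper}.

\begin{theorem}[{cf.\ \cite[Theorem 3.2]{KMN}}]\label{thm:bk}
For every scale $(V_n)$ there is a compatible left-invariant metric $d$ on $G$ whose balls $N_r=B_d(e,r)$ are uniformly effectively open and satisfy $N_{2^{-n}}\subseteq V_n$ for all $n\in\mathbb Z$.
\end{theorem}

\begin{proof}
Give a formal product $V_{n_1}\cdots V_{n_k}$, $k\ge1$, the \emph{weight} $2^{-n_1}+\dots+2^{-n_k}$. Let $d(x,y)$ be the infimum of the weights of the products containing $x^{-1}y$. Products can be reversed and concatenated, so $d$ is a left-invariant pseudometric. The ball $N_r$ is the union of the products of weight less than $r$, so it is effectively open, uniformly in $r$.

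We show by induction on the number of factors, for all $n$ at once, that a product of weight $w<2^{-n}$ is contained in $V_n$. Split the product at the first factor where the running weight exceeds $w/2$. That factor has weight less than $2^{-n}$, so it is contained in $V_{n+1}$. The parts before and after it have weight at most $w/2<2^{-n-1}$, so each is absent or, by induction, contained in $V_{n+1}$. Hence the product is contained in $V_{n+1}^3\subseteq V_n$.

Thus $N_{2^{-n}}\subseteq V_n$. As $V_{n+1}\subseteq E_n$ for $n\geq 0$, the open sets $N_r$ form a base at $e$, and so the balls $B_d(x,r)=xN_r$ form a base at $x$. Therefore $d$ induces the topology of $G$. It is a metric because $G$ is Hausdorff.
\end{proof}

\section{The dense sequence}\label{sec:dense}

\subsection{Limits of chains}

\begin{lemma}\label{lem:points}
If all left Cauchy sequences in $G$ converge, then there are uniformly computable points $x_i\in B_i$, $i\in\omega$.
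\end{lemma}

\begin{proof}
Let $(C_n)$ be the chain of $B_i$, and pick any points $g_n\in C_n$, not necessarily effectively. By \eqref{eq:chain}, the chain decreases and $g_k^{-1}g_l\in E_n$ for $k,l>n$. So $(g_n)$ is left Cauchy. Let $x_i$ be its limit. Since $C_{n+1}^{-1}C_{n+1}$ is a neighbourhood of $e$, for large $k$ we have
\[
x_i=g_k(g_k^{-1}x_i)\in C_{n+1}C_{n+1}^{-1}C_{n+1}\subseteq C_n .
\]
Thus $x_i$ lies in every $C_n$, including $C_0=B_i$. We claim that
\begin{equation}\label{eq:point}
x_i\in B_j\iff\exists n\,\bigl(n\prec j\ \text{ and }\ B_n\cap C_{n+1}\ne\emptyset\bigr).
\end{equation}
If $x_i\in B_j$, then \eqref{eq:prec} gives $n\prec j$ with $x_i\in B_n\cap C_{n+1}$. Conversely, if $n\prec j$ and $y\in B_n\cap C_{n+1}$, then $x_i=y(y^{-1}x_i)\in B_nE_n\subseteq B_j$. This proves \eqref{eq:point}, whose right-hand side is c.e.\ in $i$ and $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}
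One direction was proved in \S\ref{sub:metrized}. For the other, let $G$ be a computable topological Polish group that is abelian or locally compact. By Lemma~\ref{lem:cauchy}, all left Cauchy sequences converge. Hence the metric $d$ that Theorem~\ref{thm:bk} assigns to any scale is complete, and Lemma~\ref{lem:points} gives uniformly computable points $x_i\in B_i$. These points are dense.

The balls $B_d(x_i,r)=x_iN_r$ are uniformly effectively open. In particular the relation $d(x_i,x_j)<r$, which says that $x_j\in x_iN_r$, is c.e. In the other direction, each basic set is uniformly a c.e.\ union of balls:
\begin{equation}\label{eq:balls}
B_j=\bigcup\bigl\{B_d(x_i,2^{-n-1}) : n\prec j,\ x_i\in B_n\bigr\}.
\end{equation}
Indeed, each ball on the right is contained in $x_iV_{n+1}\subseteq B_nE_n\subseteq B_j$. And any $x\in B_j$ lies in some $B_n$ with $n\prec j$, so by density some $x_i\in B_n$ has $d(x_i,x)<2^{-n-1}$.

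The two bases are therefore effectively compatible, and the group operations are effectively continuous for the base of balls. So $d$ and $(x_i)$ form the required presentation.

For a right-invariant metric, take $d(x^{-1},y^{-1})$ with the dense sequence $(x_i^{-1})$. Its basic balls are the inverses of those above, so effective compatibility is preserved.\qed

\subsection{A consequence for arbitrary Polish groups}

\begin{corollary}\label{cor:polish}
Every computable topological Polish group has an effectively compatible right-c.e.\ Polish presentation. Its metric can be taken left-invariant if and only if the group admits some complete compatible left-invariant metric.
\end{corollary}

\begin{proof}
When choosing $C_{n+1}$ in Lemma~\ref{lem:chain}, add the condition $xy^{-1}\in E_n$ to $R$. Every triple $(x,x,x)$ satisfies it, so the search still succeeds, and now also $C_{n+1}C_{n+1}^{-1}\subseteq E_n$. The sequences $(g_n)$ in the proof of Lemma~\ref{lem:points} then converge by Lemma~\ref{lem:cauchy}(2). So we again have uniformly computable points $x_i\in B_i$.

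With $d$ from Theorem~\ref{thm:bk}, put $D(x,y)=\max\{d(x,y),d(x^{-1},y^{-1})\}$. This metric is compatible, and it is complete by Lemma~\ref{lem:cauchy}(2). Its balls $B_D(x_i,r)=x_iN_r\cap N_rx_i$ are uniformly effectively open. Since $D\ge d$, the proof of \eqref{eq:balls} applies to $D$, and we finish as in \S\ref{sub:proof}.

If the group admits a complete compatible left-invariant metric, then all left Cauchy sequences converge, which is all that \S\ref{sub:proof} used. The converse is trivial.
\end{proof}

\section{Proper metrics on locally compact groups}\label{sec:proper}

This section is not needed for Theorem~\ref{thm:main}. It recovers the second main result of \cite{KMN} by changing the scale at negative indices. That device is a standard way to prove Struble's theorem \cite{Struble}; see \cite[Section 2.B]{CH}.

A metric is \emph{proper} if closed bounded sets are compact. A \emph{name} of a compact set is the list of its finite covers by basic sets, and the set is \emph{effectively compact} if this list is c.e. A space is \emph{effectively locally compact} if, from the basic neighbourhoods of a point $x$ and a name of an open $U\ni x$, one can enumerate names of an open $V$ and a compact $K$ with $x\in V\subseteq K\subseteq U$. A right-c.e.\ Polish presentation is \emph{effectively proper} if, given a basic ball and a closed subset $A$ of it (through a name of the complement of $A$), one can enumerate a name of a compact set containing $A$.

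\begin{theorem}\label{thm:proper}
A locally compact computable topological group $G$ has an effectively compatible right-c.e.\ Polish presentation with a proper left-invariant metric. If $G$ is effectively locally compact, the presentation can be chosen effectively proper.
\end{theorem}

\begin{proof}
The group is Polish, so we have the points $x_n$ of Lemma~\ref{lem:points}. Fix a basic set contained in a compact set $K$, and let $(C_n)$ be its chain. For $n\ge0$ put
\[
V_n=C_n^{-1}C_n,\qquad V_{-n-1}=\bigl(V_{-n}\cup x_nV_0\cup(x_nV_0)^{-1}\bigr)^3 .
\]
The sets $x_nV_0$ cover $G$ by density, so this is a scale. Apply \S\ref{sub:proof} to it. The sets
\[
K_0=K^{-1}K,\qquad K_{n+1}=\bigl(K_n\cup x_nK_0\cup(x_nK_0)^{-1}\bigr)^3
\]
are compact, and $B_d(x_i,2^n)\subseteq x_iV_{-n}\subseteq x_iK_n$. Hence $d$ is proper.

If $G$ is effectively locally compact, apply the definition to the computable point $x_0$ and $U=G$. This lets us take $K$ effectively compact. It suffices to show that the sets $x_iK_n$ are then uniformly effectively compact.

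A compact set $L$ is effectively compact iff the condition $L\subseteq U$ is c.e.\ in an index of the effectively open set $U$. This property is the same for effectively compatible bases, holds for each $\{x_i\}$, and is uniformly preserved by finite unions and inverses. It is also uniformly preserved by products. To see this, consider the finite families of boxes $X_l\times Y_l$, taken from a name of $\{(x,y):xy\in U\}$, for which the $Y_l$ cover a given effectively compact set $M$. The union of the corresponding sets $\bigcap_lX_l$ is effectively open and equals $\{x:xM\subseteq U\}$. It contains $L$ iff $LM\subseteq U$. The sets $x_iK_n$ are built from $K$ and the points $x_j$ by these operations, which finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Birkhoff}
G.~Birkhoff, \emph{A note on topological groups}, Compositio Math. \textbf{3} (1936), 427--430.

\bibitem{BR}
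V.~Brattka and E.~Rauzy, \emph{Effective bases and notions of effective second countability in computable analysis}, arXiv:2509.20266.

\bibitem{Chen}
R.~Chen, \emph{On the Pettis--Johnstone theorem for localic groups}, arXiv:2109.12721.

\bibitem{CH}
Y.~Cornulier and P.~de~la~Harpe, \emph{Metric geometry of locally compact groups}, EMS Tracts in Mathematics 25, European Mathematical Society, 2016.

\bibitem{Gao}
S.~Gao, \emph{Invariant descriptive set theory}, CRC Press, Boca Raton, 2009.

\bibitem{GW}
T.~Grubba and K.~Weihrauch, \emph{On computable metrization}, Electron. Notes Theor. Comput. Sci. \textbf{167} (2007), 345--364.

\bibitem{Kakutani}
S.~Kakutani, \emph{\"Uber die Metrisation der topologischen Gruppen}, Proc. Imp. Acad. Tokyo \textbf{12} (1936), 82--84.

\bibitem{Klee}
V.~L.~Klee, Jr., \emph{Invariant metrics in groups (solution of a problem of Banach)}, Proc. Amer. Math. Soc. \textbf{3} (1952), 484--487.

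\bibitem{KMN}
H.~T.~Koh, A.~G.~Melnikov and K.~M.~Ng, \emph{Computable topological groups}, J. Symb. Log. \textbf{90} (2025). Statement numbers refer to the preprint arXiv:2209.04617.

\bibitem{MM}
A.~Melnikov and A.~Montalb\'an, \emph{Computable Polish group actions}, J. Symb. Log. \textbf{83} (2018), 443--460.

\bibitem{MN}
A.~G.~Melnikov and K.~M.~Ng, \emph{Separating notions in effective topology}, preprint.

\bibitem{Spreen}
D.~Spreen, \emph{A characterization of effective topological spaces}, Recursion theory week (Oberwolfach, 1989), Lecture Notes in Math. 1432, Springer, 1990, 363--387.

\bibitem{Struble}
R.~A.~Struble, \emph{Metrics in locally compact groups}, Compositio Math. \textbf{28} (1974), 217--222.

\end{thebibliography}

\end{document}
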